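\documentclass[10pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.4em}{}[.]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\SO}{\mathrm{SO(3)}}

\begin{document}

\title{\Large\bf Fast circular motions\\
and integrability of spheres on rotating surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A heavy homogeneous sphere rolling inside a convex surface of
revolution, which turns slowly and uniformly about its vertical axis,
has an open set of quasi-periodic motions. We give an elementary,
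self-contained proof of this theorem of Fass\`o and Sansonetto. We
write the balance of angular momentum about the contact point in
cylindrical components, and read from it that a sphere which travels
fast along a parallel sits at the bottom of a potential well. The
argument uses neither the moving energy nor any result about the
surface at rest. It holds for every rotation speed, and for nonconvex
complete surfaces too.

\vskip3mm
{\scriptsize
\noindent
{\bf Keywords:} Nonholonomic systems, Rolling sphere, Routh integrals,
Relative equilibria, Quasi-periodic motions.
\vskip1mm
\noindent
{\bf MSC:} 70F25, 37J60, 70E18
}
\end{abstract}

\section{Introduction}

The subject of this note is a heavy homogeneous sphere that rolls
without sliding on a surface of revolution, while the surface turns
about its vertical axis at a constant rate $\Omega$. The phase space
has dimension eight, and symmetry reduces it to four. Fass\`o and
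Sansonetto \cite[Theorem~3]{FS} proved that, for small $\Omega$, the
reduced system has three independent first integrals. They also proved
that, if the surface is a convex bowl, there is an open set of periodic
reduced motions, over which the full motions are quasi-periodic with at
most three frequencies.

Their proof constructs a conserved `moving energy' and joins it to two
integrals found by Borisov, Mamaev and Kilin \cite{BMK}. It then takes
from the theory of the surface at rest \cite{hermans,zenkov,FGS} the
independence of the three functions and the compactness of their level
sets, and continues these properties to small $\Omega$. Later, Dalla
Via, Fass\`o and Sansonetto \cite{DFS} treated arbitrary $\Omega$. They
embed the reduced space in $\bR^5$, determine where the three integrals
are independent, and prove that the level sets of the moving energy are
compact if the profile grows faster than quadratically.

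Our observation is that the theorem needs no information on the level
sets of an energy. It follows from the existence of a single stable
circular motion, and in suitable variables such a motion can be seen
almost without calculation. Let $s$ be the arc length along the
meridian, $z(s)$ the height of the center, $\varphi$ the angular
velocity of the center about the axis, and $X$ the radial component of
the angular momentum about the contact point. Then $s$ moves in a
potential $V$ such that
\[
  V'=X\varphi+gz' \,,\qquad X'=A\varphi \,,
\]
where $A=A(s)$ does not depend on $\Omega$ and is positive on a convex
surface. At a critical point of $V$ with large $\varphi$ this gives
$V''=A\varphi^2+O(1)>0$.

In Section 2 we derive the reduced equations from Newton's laws. In
Section 3 we bring them to one degree of freedom. The three first
integrals appear there as two coordinates and a one-dimensional energy,
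so their independence is evident. In Section 4 we prove the theorem,
with no restriction on $\Omega$ (Theorem~\ref{thm}). No result of the
cited works is used in the proofs.

Several ingredients are known. The elimination of the reaction by means
of the angular momentum about the contact point is standard, see
\cite{BMK}. The reduction to a linear system in the meridian coordinate,
followed by a quadrature, goes back to Routh \cite{routh} for
$\Omega=0$ and to \cite{BMK} for $\Omega\ne0$. An effective potential
appears in \cite{DFS}, together with a general study of the stability
of circular motions; on the latter see also \cite{routh,zenkov} and,
for the rotating cone, \cite{BIKM}. The construction of the tori is the
argument of Field and Krupa \cite{field,krupa}, applied to this system
by Hermans \cite{hermans}. What we add is the form (\ref{red}) of the
equations and its use, through fast circular motions, in place of the
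independence, compactness and continuation arguments.

All manifolds and maps are smooth. Dots denote time derivatives and
primes denote derivatives with respect to $s$.

\section{The sphere on a rotating surface of revolution}

\subsection{The system}
Choose units in which the sphere has mass and radius $1$. Let $c>0$ be
its moment of inertia ($c=2/5$ for a homogeneous solid sphere) and put
$\mu=1+c$. Gravity is $-ge_z$. The center $x$ of the sphere moves, with
velocity $v$, on a connected surface of revolution $\Sigma$ about the
$z$-axis. The contact point is $x-n$, where $n=n(x)$ is a unit normal
to $\Sigma$. Let $R\in\SO$ be the attitude of the sphere and $\omega$
its angular velocity in space. The rolling constraint is
\begin{equation}\label{roll}
  v=\omega\times n+\Omega\,e_z\times(x-n) \,.
\end{equation}
The ideal reaction is a force $F$ applied at the contact point, so that
\begin{equation}\label{newton}
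  \dot v=F-ge_z \,,\qquad c\,\dot\omega=-n\times F \,.
\end{equation}

By (\ref{roll}), the states are the triples
$(x,R,\omega)\in\Sigma\times\SO\times\bR^3$. The (local) flow $\Phi_t$
commutes with the action of $G=S^1\times\SO$ given by
\[
  (\alpha,P)\cdot(x,R,\omega)=(S_\alpha x,\,S_\alpha RP^{-1},\,S_\alpha\omega)\,,
\]
where $S_\alpha$ is the rotation by $\alpha$ about $e_z$. The action is
free except on the invariant set of states in which the center rests on
the axis. As in \cite{FS} we discard these states. We call the
remaining manifold $M$ the {\it phase space}, and the four-dimensional
manifold $M/G$ the {\it reduced phase space}.

\subsection{The reduced equations}
Off the axis we use the cylindrical frame $(e_r,e_\theta,e_z)$ and write
\[
  x=r(s)\,e_r+z(s)\,e_z \,,\qquad r>0\,,\qquad r'^2+z'^2=1 \,,
\]
with $s$ in an open interval $I$. (If $\Sigma$ is a torus we cut it
along a parallel.) The unit tangent to the meridian is
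$\tau=r'e_r+z'e_z$, and we orient $s$ so that
$n=\tau\times e_\theta=-z'e_r+r'e_z$. The angular momentum about the
contact point, and its radial and vertical components, are
\[
  K=c\,\omega+n\times v \,,\qquad X=K\cdot e_r \,,\qquad Z=K\cdot e_z \,.
\]

\begin{proposition}\label{prop1}
The part of $M/G$ that lies over $I$ has coordinates
$(s,\dot s,X,Z)\in I\times\bR^3$. In them the reduced equations are
\begin{equation}\label{red}
  \mu\ddot s=-X\varphi-gz' \,,\qquad
  \dot X=A\varphi\,\dot s \,,\qquad
  \dot Z=B\varphi\,\dot s \,,
\end{equation}
where $A=c+r'^2-rr''$, $B=r'z'-rz''$, and $\varphi=\dot\theta$ is given by
\begin{equation}\label{phi}
  \mu r\varphi=c\,\Omega\,(r+z')-r'X-z'Z \,.
\end{equation}
\end{proposition}

\begin{proof}
We have $v=\dot s\,\tau+r\varphi\,e_\theta$ and
$e_z\times(x-n)=(r+z')e_\theta$. So (\ref{roll}) says that
$\omega\cdot e_\theta=\dot s$ and
$\omega\cdot\tau=\Omega(r+z')-r\varphi$. Since
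$n\times v=\dot s\,e_\theta-r\varphi\,\tau$,
\begin{equation}\label{K}
  K=\big(c\,\Omega\,(r+z')-\mu r\varphi\big)\,\tau
    +\mu\dot s\,e_\theta+c\,(\omega\cdot n)\,n \,.
\end{equation}
The $\tau$-component of this equality is (\ref{phi}). It also shows
that, at fixed $x$, the map $\omega\mapsto K$ is an affine bijection.
Hence $s$ and the cylindrical components $(X,\mu\dot s,Z)$ of $K$ are
coordinates on the quotient.

By (\ref{newton}), $\dot K=\dot n\times v-g\,n\times e_z$. In
cylindrical components
\[
  \dot n=(-z''\dot s,\,-z'\varphi,\,r''\dot s)\,,\qquad
  v=(r'\dot s,\,r\varphi,\,z'\dot s)\,,\qquad
  n\times e_z=(0,z',0)\,.
\]
The frame turns at the rate $\varphi$ and $r'r''+z'z''=0$. Therefore
the equation for $\dot K$ reads
\[
  \big(\dot X-\mu\varphi\dot s,\ \mu\ddot s+X\varphi,\ \dot Z\big)
  =\big(-(z'^2+rr'')\varphi\dot s,\ -gz',\ (r'z'-rz'')\varphi\dot s\big)\,.
\]
This is (\ref{red}), because $\mu-z'^2=c+r'^2$.
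\end{proof}

\section{First integrals}

\subsection{Example}\label{ss:ex}
The horizontal turntable shows how to use (\ref{red}). Here $r=s$,
$z'=0$, $A=\mu$ and $B=0$. Thus $Z$ is constant and
$\dot X=(c\Omega-X/s)\dot s$, which gives $X=\frac12c\Omega s+j/s$ with
$j$ constant. The first equation (\ref{red}) becomes
\[
  \mu\ddot s=-\frac d{ds}\,
  \frac1{2\mu}\Big(\frac{c^2\Omega^2s^2}4+\frac{j^2}{s^2}\Big)\,.
\]
If $\Omega\neq0$ and $j\ne0$ this is a motion in a convex potential
well, and the reduced dynamics is periodic.

\subsection{Reduction to one degree of freedom}
For a general profile, fix $s_0\in I$ and consider the system
\begin{equation}\label{lin}
  X'=A\varphi\,,\qquad Z'=B\varphi\,,\qquad (X,Z)(s_0)=J\in\bR^2\,,
\end{equation}
with $\varphi$ as in (\ref{phi}). It is linear nonhomogeneous. So its
solutions exist on all of $I$ and, for each $s$, the map
$J\mapsto(X,Z)(s)$ is an affine bijection. We may therefore use
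$(s,\dot s,J)$ as coordinates in place of $(s,\dot s,X,Z)$. From now on
$X$, $Z$ and $\varphi$ are functions of $(s,J)$, {\it affine in $J$},
and primes are taken at fixed $J$. Define
\begin{equation}\label{V}
  V(s,J)=\int_{s_0}^s(X\varphi+gz')\,ds \,,\qquad
  H=\tfrac12\mu\dot s^2+V(s,J)\,.
\end{equation}

\begin{proposition}\label{prop2}
{\rm i.} In the coordinates $(s,\dot s,J)$ the reduced equations are
\[
  \dot J=0\,,\qquad \mu\ddot s=-V'(s,J)\,.
\]
Hence $J_1$, $J_2$ and $H$ are first integrals, independent wherever
$\dot s\ne0$.

{\rm ii.} If $\Sigma$ is not a torus, these functions extend to smooth
first integrals on all of $M/G$.
\end{proposition}

\begin{proof}
(i) By (\ref{lin}) and the chain rule, the last two equations
(\ref{red}) say that $\frac{\partial(X,Z)}{\partial J}\dot J=0$, that
is, $\dot J=0$. The first one is $\mu\ddot s=-V'$. Independence holds
because $J_1,J_2$ are coordinates and
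$\partial H/\partial\dot s=\mu\dot s$.

(ii) Lift any of the three functions to a first integral $f$ on
$M\setminus N$, where $N$ is the set of states with $x$ on the axis. If
not empty, $N$ has codimension two, so the orbits that meet $N$ fill a
set of measure zero. At a state $m\in N$ we have $v\ne0$, hence
$\Phi_t(m)\notin N$ for some $t>0$. Near $m$ the function
$f\circ\Phi_t$ is smooth. It equals $f$ almost everywhere and so, by
continuity, everywhere off $N$. Thus $f$ extends smoothly to $M$. By
density the extension is conserved and $G$-invariant.
\end{proof}

\subsection{Connection to the moving energy}
This subsection is not needed for Theorem~\ref{thm}. It relates $H$ to
the conservation results of \cite{FS}, for which a very short proof is
already known \cite{FGNS,jovanovic}. We recall that proof. Take a
Lagrangian $L(q,\dot q)$ with an ideal affine constraint, let
$p=\partial_{\dot q}L$, and let $Y(q,t)$ be a vector field. Along
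motions,
\[
  \frac d{dt}\big[\,p\cdot(\dot q-Y)-L\,\big]
  =(\dot p-\partial_qL)\cdot(\dot q-Y)
   -\big(\partial_qL\cdot Y+p\cdot\dot Y\big)\,.
\]
If $Y$ satisfies the constraint, then $\dot q-Y$ is a virtual
displacement and the first term on the right vanishes. The second
vanishes if $Y$ generates a symmetry of $L$. This gives Theorem~2 of
\cite{FS}. For Theorem~1 of \cite{FS}, take $Y=\partial_t\mathcal Q$,
where $q=\mathcal Q(u,t)$ is a change of coordinates that makes the
constraint linear and keeps the Lagrangian independent of time. Then
$Y$ satisfies the constraint because $\dot u=0$ does. The second term
is the partial time derivative of the new Lagrangian, hence zero.

For the sphere, the uniform rotation about $e_z$ yields the moving
energy (see also \cite{BMB})
\[
  E=\tfrac12\|v\|^2+\tfrac12c\|\omega\|^2+gz
    -\Omega\,e_z\cdot(x\times v+c\,\omega)\,.
\]
By the formulas in the proof of Proposition~\ref{prop1}, $E$ is
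$\frac12\mu\dot s^2$ plus a function of $(s,J)$. Thus $E-H$ is a first
integral that does not involve $\dot s$, and so it is a function of $J$
alone.

\section{Integrability for every rotation speed}

The only geometric input we need is a parallel $s=s_0$ on which
\begin{equation}\label{cond}
  z'(s_0)\ne0 \,,\qquad A(s_0)>0 \,.
\end{equation}
It exists if the sphere rolls inside a convex bowl, as in \cite{FS}.
Indeed $\Sigma$ is then convex, being an inner parallel surface of the
bowl. Its Gaussian curvature $-r''/r$ is therefore nonnegative, and
$A\ge c$ everywhere. Moreover $z'\not\equiv0$, since a bowl is not a
plane. So the following statement contains Theorem~3 of \cite{FS}.

\begin{theorem}\label{thm}
Let a heavy homogeneous sphere roll without sliding on a surface of
revolution that turns about its vertical axis at any constant rate
$\Omega$. Then:
\begin{itemize}
\item[1.] There are three first integrals on the reduced phase space
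that are independent on a nonempty open set.
\end{itemize}
Assume also that the sphere rolls inside a convex bowl or, more
generally, that {\rm(\ref{cond})} holds at some $s_0$. Then:
\begin{itemize}
\item[2.] Periodic orbits fill a nonempty open subset $W$ of the
reduced phase space.
\item[3.] The preimage of $W$ in $M$ is a union of invariant
three-dimensional tori with linear flow. Hence every motion in this
open set is quasi-periodic, on a torus of dimension at most three.
\end{itemize}
\end{theorem}

\begin{proof}
1. This is Proposition~\ref{prop2}, unless $\Sigma$ is a torus. That
case is treated at the end.

2. Use the point $s_0$ of (\ref{cond}) as base point in (\ref{lin}) and
(\ref{V}). Then
\[
  V'=X\varphi+gz' \,,\qquad V''=A\varphi^2+X\varphi'+gz'' \,.
\]
Evaluate everything at $s_0$. Since $z'\ne0$, (\ref{phi}) shows that
$J\mapsto(X,\varphi)$ is an affine bijection. So, for each
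$\lambda>0$, we can choose $J$ such that
\[
  \varphi=\lambda\,,\qquad X=-gz'/\lambda\,,
\]
and then $V'=0$. The number $\varphi'$ is an affine function of $J$,
hence of $(X,\varphi)$, and so it is $O(\lambda)$ as
$\lambda\to\infty$. Therefore $X\varphi'$ stays bounded and
\[
  V''=A\lambda^2+O(1)\,.
\]
Fix $\lambda$ so large that $V''>0$, and call $J^*$ the corresponding
value of $J$. Then $V(\cdot,J^*)$ has a nondegenerate minimum, equal to
$0$, at $s_0$.

By continuity there are $\delta,\varepsilon>0$ and an open
neighbourhood $U$ of $J^*$ such that, for all $J\in U$, the function
$V(\cdot,J)$ is strictly convex on $[s_0-\delta,s_0+\delta]\subset I$
and exceeds $\varepsilon$ at the two endpoints. It vanishes at $s_0$.
So in this interval it takes each value $h\in(0,\varepsilon)$ exactly
twice, with nonzero derivative. The curve
$\frac12\mu\dot s^2+V(s,J)=h$, $|s-s_0|<\delta$, is thus closed and
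free of equilibria, that is, it is a periodic orbit. These orbits fill
the nonempty open set
\[
  W=\{\,|s-s_0|<\delta,\ J\in U,\ 0<H<\varepsilon\,\}\,.
\]

3. Let $m(t)$ be a motion whose projection lies in $W$ and has least
period $T$. Then $m(t+T)=\gamma\cdot m(t)$ for a fixed $\gamma\in G$.
Every rotation has an axis, so $\gamma$ lies in a two-dimensional torus
subgroup $\bT$ of $G$, and $\gamma=\exp(T\eta)$ with $\eta$ in the Lie
algebra of $\bT$. The curve $\ell(u)=\exp(-u\eta)\cdot m(u)$ is
$T$-periodic. The map
\[
  \bT\times(\bR/T\mathbb Z)\to M\,,\qquad (k,u)\mapsto k\cdot\ell(u)
\]
is an embedding, because $\ell$ projects diffeomorphically onto the
reduced orbit and the action is free. Its image contains $m(0)$, and
the flow on it is linear:
\[
  \Phi_t\big(k\cdot\ell(u)\big)=k\exp(-u\eta)\cdot m(u+t)
  =k\exp(t\eta)\cdot\ell(u+t)\,.
\]

It remains to prove statement 1 for a torus. On a parallel of largest
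radius $r'=0$ and $r''\le0$, so (\ref{cond}) holds and we have the set
$W$. Take a function $\chi$ with compact support in
$U\times(0,\varepsilon)$ and equal to $1$ on a nonempty open set. The
products of $J_1$, $J_2$ and $H$ with $\chi(J,H)$ have compact support
in $W$. Extended by zero, they are the required first integrals.
\end{proof}

Like the theorem of \cite{FS}, this result gives an open set of
quasi-periodic motions and says nothing about its complement. For
profiles of superquadratic growth, the analysis of \cite{DFS} shows
that such motions are in fact generic.

\begin{remark}
Condition (\ref{cond}) holds somewhere on every complete surface of
revolution $\Sigma$ other than a horizontal plane. First, the open set
$\{A>0\}$ is not empty. If $\Sigma$ meets the axis, then $A\to\mu$
there. If it does not, the arc length runs over all of $\bR$, and
$A\le0$ everywhere would give $r''\ge c/r\ge c/(r(0)+|s|)$, which is
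incompatible with $|r'|\le1$. Now suppose that $z'=0$ throughout
$\{A>0\}$. Then $A=\mu$ on this set, which is therefore also closed.
So it is the whole profile, and $\Sigma$ is a horizontal plane.

For the plane with $\Omega\ne0$, statement 2 was obtained in
Section~\ref{ss:ex}, and statement 3 follows as above. On the plane at
rest the center moves uniformly along straight lines. Thus, among
complete surfaces of revolution and for all $\Omega$, the horizontal
plane at rest is the only case in which statements 2 and 3 fail.
\end{remark}

\end{document}
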